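\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\scp}[2]{\langle #1 , #2 \rangle}
\newcommand{\mom}[1]{\bigl\|\, #1 \,\bigr\|_q}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\newcommand{\Xh}{\widehat{X}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\efin}{e^{\mathrm{fin}}}
\newcommand{\eint}{e^{\mathrm{int}}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
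\newtheorem{rem}{Remark}

\begin{document}

\title[Complexity of Heat Equations with Multiplicative Noise]
{The Computational Complexity of Strong Approximation for Heat Equations
with Multiplicative Trace Class Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the optimal order of strong convergence, in terms of the
total computational cost, for stochastic heat equations on the
$d$-dimensional torus with nonlinear multiplicative trace class noise.
We treat the error at the final time and the error averaged over time,
for every dimension and every polynomial decay of the eigenvalues of the
covariance. The optimal order is attained, up to an arbitrarily small
loss, by a multilevel scheme with non-uniform time discretization. The
matching lower bounds hold for each non-degenerate equation and for all
algorithms that use adaptively chosen point evaluations or linear
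functionals of the noise.
\end{abstract}

\maketitle

\section{Introduction}

Most numerical methods for stochastic evolution equations truncate the
noise and the solution in space and then advance all remaining modes
with a common step-size. For the stochastic heat equation
\begin{equation}\label{eq}
\begin{aligned}
dX(t) &= \Delta X(t)\,dt + g(X(t))\,dW(t),\\
X(0) &= \xi,
\end{aligned}
\end{equation}
M\"uller-Gronbach, Ritter (2007a, 2007b) showed that this is wasteful.
Suppose that the covariance of $W$ commutes with $\Delta$ and has
eigenvalues of order $|k|^{-\gamma}$, where $\gamma$ exceeds the spatial
dimension $d$. The solution then has almost
\[
r = (\gamma-d+2)/2
\]
spatial derivatives. For the error in $L_2$ with respect to time and
space, and in terms of the number of evaluations of scalar Brownian
motions, they obtained the optimal order
\[
\alpha^* = \min\bigl(1/2,\ r/(d+2)\bigr)
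\]
by giving each mode of $W$ its own step-size.

Two questions remain. First, their scheme updates the whole numerical
solution at every node, so its arithmetic cost is much larger than the
number of evaluations. What is the optimal order when all operations are
counted? Second, the averaged error is dominated by the roughness of the
paths, which limits the order to $1/2$. What is the optimal order for the
error
\[
\efin(\Xh) = \bigl(E\|X(1)-\Xh(1)\|^2\bigr)^{1/2}
\]
at the final time, where higher order schemes pay off?

We answer both questions for periodic boundary conditions and smooth $g$
and $\xi$. Put
\[
\alpha = \begin{cases}
(2\gamma+1)/6 & \text{if } d=1,\\
(\gamma-d+2)/(2d) & \text{if } d\ge 2.
\end{cases}
\]
Our main result says that the smallest error achievable at total cost $N$
lies between $c\cdot N^{-a}$ and $c_\epsilon\cdot N^{-a+\epsilon}$ for
every $\epsilon>0$, with the following exponent $a$, see
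Theorem~\ref{t3}.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
information about $W$ & final time & averaged over time\\ \hline
point evaluations & $\min(\alpha,1)$ & $\alpha^*$\\
linear functionals & $\min(\alpha,3/2)$ & $\alpha^*$
\end{tabular}
\end{center}
The upper bounds hold for an explicit, fully discrete algorithm. The lower
bounds hold for every single equation that satisfies a mild non-degeneracy
condition, even if the information is chosen adaptively and arithmetic is
free. For $\alpha\ge1$ the order with point evaluations is one, as for a
scalar SDE, cf.\ M\"uller-Gronbach (2004).

The problem of approximating $X(1)$ with the least computational effort
is posed by Jentzen, R\"ockner (2015). In their model case $d=1$,
$\gamma=2$, which has Dirichlet boundary conditions and admits a drift,
their Milstein scheme raises the order in terms of the cost from $3/8$ to
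$1/2$. For these parameters our exponent is $5/6$. Further schemes, of
temporal order up to $3/2$, are due to Becker, Jentzen, Kloeden (2016),
Leonhard, R\"o\ss ler (2018), and von Hallern, Mi\ss feldt, R\"o\ss ler
(2024). All of them use a common step-size. To our knowledge the optimal
order at the final time was not known for multiplicative noise with any
$\gamma>d$.

More is known in other settings. For additive noise the minimal errors at
the final time are determined by M\"uller-Gronbach, Ritter, Wagner (2008),
who already refine the discretization near that time. For additive white
noise with a nonlinear drift see Djurdjevac, Gerencs\'er, Kremp (2024) and
Anzeletti, Gerencs\'er, Kremp (2026). For white noise, $d=1$, and
$g(x)=x$, Davie, Gaines (2001) prove the lower bound $N^{-1/6}$ for
non-adaptive linear information. This is the formal value of $\alpha$ at
$\gamma=0$.

Our algorithm applies the combination technique of Griebel, Schneider,
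Zenger (1992) to the scheme of Jentzen and R\"ockner, or to a variant of
the scheme of Becker, Jentzen, and Kloeden. The technique requires bounds
for mixed differences in space and time. Such bounds are proved by
Reisinger, Wang (2018) for a Zakai equation, and by Haji-Ali, Hoel,
Petersson (2025) for diffusion operators that act on the spectrum of the
generator. The latter authors point out that their analysis does not
cover pointwise multiplication by $g(X)$. The mixed bound for this case,
Proposition~\ref{p2}, is the core of our upper bounds. It exploits that
errors are smaller in norms of negative order, an idea used for additive
noise by Djurdjevac, Gerencs\'er, Kremp (2024). Our lower bounds build on
the idea of Davie and Gaines to exhibit a quadratic functional of the
noise that is far from all functionals of low rank.

The assumptions are listed in Section~\ref{s2}, and the algorithm is
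constructed in Section~\ref{s3}. Sections~\ref{s4} and~\ref{s5} contain
the upper and the lower bounds. Proofs are collected in Section~\ref{s6}.

\section{Assumptions}\label{s2}

Let $\T=(\R/2\pi\Z)^d$ carry the normalized Lebesgue measure, and let
$H=L_2(\T)$, with inner product $\scp{\cdot}{\cdot}$ and norm $\|\cdot\|$.
The functions
\[
h_k(x)=\cos(k\cdot x)+\sin(k\cdot x), \qquad k\in\Z^d,
\]
form an orthonormal basis of $H$. They satisfy
\begin{equation}\label{hk}
\Delta h_k=-|k|^2h_k,\qquad \nabla h_k=k\,h_{-k},\qquad
h_k^2(x)=1+\sin(2k\cdot x),
\end{equation}
so that $h_k^2+h_{-k}^2=2$. The noise is
\[
W(t)=\sum_{k\in\Z^d}\lambda_k^{1/2}\beta_k(t)\,h_k
\]
with independent standard Brownian motions $\beta_k$. Its covariance and
its filtration are denoted by $Q$ and $(\FF_t)_{t\in[0,1]}$. We assume that
$\lambda_k=\lambda_{-k}$, and that $\lambda_k\,(1+|k|)^{\gamma}$ is bounded
and bounded away from zero for some $\gamma>d$. Thus $r>1$.

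Let $\xi\in C^\infty(\T)$. We call $\varphi\in C^\infty(\R)$
\emph{admissible} if all its derivatives of positive order are bounded,
and we assume that
\[
g,\qquad g_0=\tfrac12\, g^2g'',\qquad g_2=g\,g',\qquad g_3=g\,g_2'
\]
are admissible. This holds if $g$ is affine, or if $g$ is bounded together
with all its derivatives. Compositions and products are taken pointwise.
With $S(t)=\exp(t\Delta)$, equation \eqref{eq} has a unique mild solution
\[
X(t)=S(t)\xi+\int_0^tS(t-u)\bigl(g(X(u))\,dW(u)\bigr),
\]
see Da Prato, Zabczyk (1992, Sec.~7.1).

For the lower bounds, and only there, we require that
\begin{equation}\label{nd}
\PP\bigl(g_2(X(1))\neq0 \text{ in } H\bigr)>0.
\end{equation}

\begin{rem}
Condition \eqref{nd} holds whenever $g(\xi)\ne0$ in $H$ and $g$ is not
constant on any interval. Indeed, $X(1)$ is continuous on $\T$ by
Lemma~\ref{reg} below. If \eqref{nd} fails, then $g^2$ is constant on the
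range of $X(1)$, so $X(1)$ is a constant function a.s. For $j\ne0$ we get
\[
0=\operatorname{Var}\scp{X(1)}{h_j}
=\int_0^1e^{-2(1-u)|j|^2}\,E\|Q^{1/2}(g(X(u))h_j)\|^2\,du .
\]
The integrand is continuous. Hence $g(\xi)h_j=0$, and therefore $g(\xi)=0$.
\end{rem}

\section{The Algorithm}\label{s3}

The algorithm has three ingredients:
\begin{itemize}
\item[(i)] a hierarchy of truncations of $W$, each of which admits more
modes as the final time approaches,
\item[(ii)] a time step of order $p\in\{1,3/2\}$,
\item[(iii)] a telescoping sum, in which finer truncations get coarser
time grids.
\end{itemize}

Let $N=2^J$ with $J\in\N$, and fix $\delta>0$. Split $[0,1]$ into the
blocks
\[
B_i=\left[1-2^{-i},1-2^{-i-1}\right[\quad (0\le i<2J),
\qquad B_{2J}=[1-2^{-2J},1].
\]
On the level $\ell\in\{0,\dots,J\}$ we use the non-decreasing cut-off
\[
K_\ell(t)=\min\bigl(2^{(\ell+i)/(d+2)},\,2^{\ell/d}\bigr),\qquad t\in B_i,
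\]
and the truncated noise
\[
W^\ell(t)=\sum_{k\in\Z^d}\lambda_k^{1/2}h_k
\int_0^t1_{\{|k|\le K_\ell(u)\}}\,d\beta_k(u).
\]
Let $X^\ell$ solve \eqref{eq} with $W^\ell$ in place of $W$. The grid of
level $\ell$ divides each block into $\lceil N/K^d\rceil$ steps of equal
length $\tau$, where $K$ is the value of $K_\ell$ on that block. Since
$\tau\le2^{-i}K^d/N$ on $B_i$, we have
\begin{equation}\label{tau}
\tau K^2\le 2^\ell/N,\qquad \tau\le N^{-2/(d+2)},\qquad
K^d\,\lceil N/K^d\rceil\le 2N.
\end{equation}

On this grid we approximate $X^m$ for $m=\ell$ and, if $\ell\ge1$, for
$m=\ell-1$. For a step from $t$ to $t+\tau$ put
\[
w=W^m(t+\tau)-W^m(t),\qquad
v=\int_t^{t+\tau}\frac{u-t}{\tau}\,dW^m(u),\qquad
\mu=\sum_{|k|\le K_m(t)}\lambda_k .
\]
For $p=1$ the current approximation $y$ is mapped to
\begin{equation}\label{step1}
S(\tau)\Bigl(y+g(y)\,w+\tfrac12g_2(y)\,(w^2-\mu\tau)\Bigr).
\end{equation}
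This is the Milstein step of Jentzen, R\"ockner (2015), and it needs only
point evaluations of the $\beta_k$. For $p=3/2$ we add
\begin{equation}\label{step2}
\tfrac16g_3(y)\,(w^3-3\mu\tau w)
+\bigl(g(S(\tau)y)+\mu\tau\, g_0(y)\bigr)\,v-S(\tau)\bigl(g(y)\,v\bigr)
\end{equation}
inside the large parentheses of \eqref{step1}.

To discretize in space, let $M$ be the smallest power of three with
$M\ge3KN^{\delta/d}$. Let $\II$ denote trigonometric interpolation on the
uniform grid with $M^d$ points. We start from $\II\xi$, and we replace each
pointwise product in \eqref{step1} and \eqref{step2} by its interpolant.
The resulting trigonometric polynomials, kept constant between the nodes,
define a process $\Xh^{\ell,m}$. The algorithm is
\[
\Xh_N=\Xh^{0,0}+\sum_{\ell=1}^J\bigl(\Xh^{\ell,\ell}-\Xh^{\ell,\ell-1}\bigr).
\]
All terms are computed from the same realization of $W$.

\section{Error Analysis}\label{s4}

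We write $\preceq$ for an inequality up to a constant factor, and $\asymp$
if it holds in both directions. The constants may depend on $d$,
$(\lambda_k)$, $g$, $\xi$, and on fixed exponents such as $\delta$ and
$\epsilon$. They never depend on $N$, $\ell$, or $t$. For a random field we
use $\|\cdot\|_q$ to denote the norm in $L_q(\Omega\times\T)$. For a real
random variable this is the norm in $L_q(\Omega)$.

The truncation error on the top level is bounded as follows.

\begin{prop}\label{p1}
For every $\epsilon>0$
\[
\|X(1)-X^J(1)\|_2\preceq N^{-\alpha+\epsilon},\qquad
\sup_{t\in[0,1]}\|X(t)-X^J(t)\|_2\preceq N^{-r/(d+2)+\epsilon}.
\]
\end{prop}

Next put $E_0=X^0-\Xh^{0,0}$ and
\[
E_\ell=\bigl(X^\ell-X^{\ell-1}\bigr)-
\bigl(\Xh^{\ell,\ell}-\Xh^{\ell,\ell-1}\bigr),\qquad \ell=1,\dots,J.
\]
These mixed differences are bounded by the product of a temporal and a
spatial error.

\begin{prop}\label{p2}
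For every $\epsilon>0$ and $\ell=0,\dots,J$
\begin{align*}
\|E_\ell(1)\|_2&\preceq N^\epsilon\cdot(2^\ell/N)^p\cdot2^{-\ell\alpha},\\
\sup_{t\in[0,1]}\|E_\ell(t)\|_2&\preceq
N^\epsilon\cdot(2^\ell/N)^{1/2}\cdot2^{-\ell r/(d+2)}.
\end{align*}
\end{prop}

Both propositions are proved in Section~\ref{s6}. We measure cost in the
real number model. One unit is charged for an arithmetic operation, for
one real-valued measurement of $W$, and for an evaluation of an elementary
function, of $\lambda_k$, or of $\xi$, $g$, $g'$, $g''$ at a point.

\begin{theorem}\label{t1}
The algorithm $\Xh_N$ uses $\preceq N(\ln N)^2$ measurements of $W$, and
its total cost is $\preceq N^{1+\delta}(\ln N)^3$. For every $\epsilon>0$
\[
\efin(\Xh_N)\preceq N^{-\min(\alpha,p)+\epsilon},\qquad
\sup_{t\in[0,1]}\|X(t)-\Xh_N(t)\|_2\preceq N^{-\alpha^*+\epsilon}.
\]
\end{theorem}

\begin{proof}
A step needs $\preceq K^d$ measurements and, using the fast Fourier
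transform, $\preceq M^d\ln M$ operations. There are $(J+1)(2J+1)$ pairs of
a level and a block, so the cost bounds follow from \eqref{tau}. Moreover,
$X-\Xh_N=X-X^J+\sum_{\ell=0}^JE_\ell$, and
$(2^\ell/N)^a\,2^{-\ell b}\le N^{-\min(a,b)}$ for $a,b>0$. Now apply
Propositions~\ref{p1} and~\ref{p2}.
\end{proof}

\begin{rem}
The cost bound also holds if the measurements have to be simulated from
independent standard normal variables. For each mode, merge the grids on
which it is used. On each interval of the merged grid sample the Gaussian
pair $(\int d\beta_k,\int u\,d\beta_k(u))$, and then add up the pairs once
for each level.
\end{rem}

\section{Optimality}\label{s5}

We compare $\Xh_N$ with all algorithms of the following kind. An algorithm
applies continuous linear functionals on $C([0,1];H)$ to the path of $W$,
one after the other. The choice of the next functional and the decision to
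stop may depend measurably on the values seen so far. The output $\Xh$ is
an arbitrary measurable function of these values. Let $\nu$ denote the
number of measurements. We speak of \emph{point evaluations} if every
measurement is of the form $\beta_k(t)$. Put
\[
\eint(\Xh)=\Bigl(E\int_0^1\|X(t)-\Xh(t)\|^2\,dt\Bigr)^{1/2}.
\]

\begin{theorem}\label{t2}
Assume \eqref{nd}. For all $N\in\N$ and all algorithms with $E\nu\le N$,
\[
\efin(\Xh)\succeq N^{-\min(\alpha,3/2)},\qquad
\eint(\Xh)\succeq N^{-\alpha^*}.
\]
If the algorithm uses point evaluations, then
\[
\efin(\Xh)\succeq N^{-\min(\alpha,1)}.
\]
The constants do not depend on the algorithm.
\end{theorem}

See Section~\ref{s63} for the proof. For a given error criterion and type
of information, let $e(N)$ be the infimum of the errors of all algorithms
with expected total cost at most $N$. Since $\delta$ is arbitrary,
Theorems~\ref{t1} and~\ref{t2} yield the main result.

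\begin{theorem}\label{t3}
Assume \eqref{nd}. For every $\epsilon>0$
\[
N^{-a}\preceq e(N)\preceq N^{-a+\epsilon}.
\]
For $\efin$ the exponent is $a=\min(\alpha,1)$ with point evaluations and
$a=\min(\alpha,3/2)$ with linear functionals. For $\eint$ it is
$a=\alpha^*$ in both cases.
\end{theorem}

\begin{rem}
If $g$ is constant, then $N$ linear functionals give $N$ Fourier
coefficients of $X(1)$ exactly, and hence the order $r/d$. For $d\ge2$
multiplicative noise allows the same order as long as $r/d\le3/2$. For
$d=1$ it always lowers the order, since $(2\gamma+1)/6<r$.
\end{rem}

\begin{rem}\label{uni}
At the final time, uniform discretizations are suboptimal for every
equation that satisfies \eqref{nd}. Suppose that an algorithm evaluates
$n_1$ fixed Brownian motions $\beta_k$ at $n_2$ fixed common nodes, where
$n_1n_2\le N$. We show at the end of Section~\ref{s63} that
\[
\efin(\Xh)\succeq n_1^{-r/d}+n_2^{-1}\succeq N^{-r/(r+d)}.
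\]
Since $r>1$, we have $r/(r+d)<\min(\alpha,1)$.
\end{rem}

We do not know whether the factor $N^\epsilon$ can be removed. Our proofs
use periodicity, and we make no claim for Dirichlet boundary conditions.

\section{Proofs}\label{s6}

For $b\ge0$ let $|\cdot|_b$ denote the norm of the H\"older space
$C^b(\T)$, so that $|\cdot|_0$ is the supremum norm. For admissible
$\varphi$
\begin{equation}\label{tame}
|fh|_b\preceq|f|_b|h|_0+|f|_0|h|_b,\qquad
|\varphi(f)|_b\preceq(1+|f|_0)^b\,(1+|f|_b),
\end{equation}
see H\"ormander (1976, Appendix A). We write $\hat f(j)$ for the complex
Fourier coefficients and $f_{>R}$ for the part of $f$ with frequencies
$|j|>R$. By Jackson's theorem $f$ has uniform distance
$\preceq R^{-b}|f|_b$ from the functions with frequencies $|j|\le R$. In
particular,
\begin{equation}\label{jack}
\|f_{>R}\|\preceq R^{-b}|f|_b.
\end{equation}

In the first lemma $W$ may be replaced by any $W^\ell$. Let $\zeta(u)$ be a
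centered Gaussian field, independent of everything else, whose covariance
is the instantaneous covariance of the noise at time $u$.

\begin{lemma}\label{conv}
Let $\Gamma(u)$ be adapted random linear operators, and put
$Z(t)=\int_0^tS(t-u)\Gamma(u)\,dW(u)$. For $q\ge2$
\begin{equation}\label{c1}
\|Z(t)\|_q^2\preceq\int_0^t\|\Gamma(u)\zeta(u)\|_q^2\,du.
\end{equation}
If in addition $b\ge0$, $0<\theta<1$, and $q>d/(1-\theta)$, then
\begin{equation}\label{c2}
\begin{aligned}
\mom{|Z(t)|_\theta}&\preceq\sup_{u\le t}\|\Gamma(u)\zeta(u)\|_q,\\
\mom{|Z(t)|_{b+\theta}}&\preceq\sup_{u\le t}\mom{|\Gamma(u)\zeta(u)|_b},
\end{aligned}
\end{equation}
and
\begin{equation}\label{c3}
\Bigl\|\,\Bigl|\int_t^{t+\tau}\Gamma\,dW\Bigr|_b\,\Bigr\|_q\preceq
\tau^{1/2}\sup_{t\le u<t+\tau}\mom{|\Gamma(u)\zeta(u)|_{b+1-\theta}}.
\end{equation}
\end{lemma}

\begin{proof}
Apply Burkholder's inequality at each point of $\T$, and then Minkowski's
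inequality. This gives
$\|\int\Gamma\,dW\|_q^2\preceq\int\|\Gamma\zeta\|_q^2\,du$, and hence
\eqref{c1}. Choose $b+\theta+d/q<a<a'<b+1$ and apply the same inequality to
$(1-\Delta)^{a/2}Z(t)$. The operator $(1-\Delta)^{a/2}S(t)$ has norm
$\preceq t^{-(a'-b)/2}$ from $C^b$ to $L_q$, and for $b=0$ also from $L_q$
to $L_q$. This bound is square integrable, so Sobolev's embedding yields
\eqref{c2}. For \eqref{c3} take $b+d/q<a<b+1-\theta$ instead.
\end{proof}

\subsection{Properties of the truncated equations}

Fix exponents
\[
1<\varrho<r,\qquad 0\le\sigma<\varrho,\qquad \sigma\le\gamma/2,\qquad
\delta'>0,
\]
and $\theta\in\left]0,1\right[$ with $\varrho-\theta<r-1$. Put
$\Lambda=N^{\delta'}$. Fix a level $\ell$, and write $K=K_\ell$ and
$\kappa=2^\ell/N\le1$. For a time-dependent random field $F$ and a number
$a>0$ we write $F=\OO(a)$ if
\[
\mom{|F(t)|_b}\preceq a\cdot K(t)^{(b-\varrho)_+}
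\qquad\text{for all } b\ge0,\ q<\infty.
\]
The series $\sum_k\lambda_k|k|^{2b}$ converges for $b<r-1$. Gaussian moment
bounds and Sobolev's embedding therefore give
\begin{equation}\label{zeta}
\mom{|\zeta(t)|_b}\preceq K(t)^{(b+\theta-\varrho)_+}
\end{equation}
for the noises $W^m$ with $m\le\ell$. For $b\le\varrho-\theta$ this holds
for $W$ as well.

\begin{lemma}\label{reg}
We have $X^m=\OO(1)$ for $m\le\ell$. Moreover,
$\mom{|X(t)|_\varrho}\preceq1$ for all $q$.
\end{lemma}

\begin{proof}
By \eqref{c1} and Gronwall's lemma $\|X^m(t)\|_q\preceq1$. Now \eqref{c2}
gives the claim for $b\le\theta$. If the claim holds for $b$, then
\[
\mom{|g(X^m(u))\zeta(u)|_b}\preceq K(u)^{(b+\theta-\varrho)_+}
\]
by \eqref{tame} and \eqref{zeta}. Since $K$ is non-decreasing, \eqref{c2}
gives the claim for $b+\theta$. For $X$ the same induction works up to the
exponent $\varrho$.
\end{proof}

Differences between levels are measured in a norm of order $-\sigma$ that
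gets stronger with time. Put $s(t)=2^{-i}$ on $B_i$, and
\[
\omega_t(j)=\bigl(1+s(t)|j|^2/\Lambda^2\bigr)^{-\sigma},\qquad
\|f\|_{(t)}^2=\sum_{j\in\Z^d}\omega_t(j)\,|\hat f(j)|^2 .
\]
We use $\omega_t$ for real arguments, too. The size of a difference will be
\[
\eta=\max_{t\in[0,1]}K(t)^{-\varrho}\,\omega_t(K(t))^{1/2}.
\]
We claim that
\begin{equation}\label{eta}
N^{-2r}\le K(t)^{-2r}\preceq\eta\le\Lambda^\sigma\,2^{-\ell\alpha'},
\qquad
\alpha'=\min\Bigl(\frac{\varrho}{d},\frac{\varrho+\sigma}{d+2}\Bigr).
\end{equation}
The lower bound follows from $\varrho+\sigma\le2r$. For the upper bound
note that $\omega_t(K)\le\Lambda^{2\sigma}(1+sK^2)^{-\sigma}$. This settles
the case $K=2^{\ell/d}$. Otherwise $sK^2=2^\ell K^{-d}$, so that
$K^{-\varrho}(sK^2)^{-\sigma/2}$ is a monotone function of
$K\in[2^{\ell/(d+2)},2^{\ell/d}]$. Its values at the endpoints are
$2^{-\ell(\varrho+\sigma)/(d+2)}$ and $2^{-\ell\varrho/d}$.

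In Lemmas~\ref{weights}--\ref{interp} we write $W$ and $X$ for $W^\ell$ and
$X^\ell$. If $F$ is built from $W^\ell$, then $F^\flat$ denotes the quantity
built in the same way from $W^{\ell-1}$, still on the grid of level $\ell$.
We put
\[
[F]=F-F^\flat.
\]
For $\ell=0$ we let $F^\flat=F$. At time $u$ the noise $d[W]$ contains only
modes with $|k|>K(u)/2$.

\begin{lemma}\label{weights}
For functions $f$ and $G$ on $\T$
\begin{gather}
\|Gf\|_{(t)}\preceq\bigl(|G|_0+\Lambda^{-\varrho}|G|_\varrho\bigr)\,
\|f\|_{(t)},\label{w1}\\
\sum_{k}\lambda_k\|fh_k\|_{(t)}^2\preceq\|f\|_{(t)}^2.\label{w2}
\end{gather}
Let $F$ and $G$ be adapted random fields, and let $\Pi(u)$ be deterministic
Fourier multipliers with uniformly bounded symbols. Then
\[
Z(t)=\int_0^tS(t-u)\Pi(u)\bigl(F(u)\,dW(u)+G(u)\,d[W](u)\bigr)
\]
satisfies, for $q\ge2$,
\begin{equation}\label{w3}
\mom{\|Z(t)\|_{(t)}}^2\preceq\int_0^t\mom{\|F(u)\|_{(u)}}^2du
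+\eta^2\ln N\cdot\sup_{u\le t}\mom{|G(u)|_\varrho}^2.
\end{equation}
\end{lemma}

\begin{proof}
Put $R=\Lambda s(t)^{-1/2}\ge\Lambda$. A smooth dyadic decomposition gives
$G=\sum_{m\ge0}G_m$, where $G_m$ has frequencies $|j|\le2^mR$,
$|G_0|_0\preceq|G|_0$, and $|G_m|_0\preceq(2^mR)^{-\varrho}|G|_\varrho$ for
$m\ge1$. Split the frequencies into annuli of width $2^mR$. Multiplication
by $G_m$ maps each annulus into three consecutive ones, on which
$\omega_t^{1/2}$ varies by a factor $\preceq2^{m\sigma}$. Hence
$\|G_mf\|_{(t)}\preceq2^{m\sigma}|G_m|_0\|f\|_{(t)}$. Since
$\sigma<\varrho$, summation yields \eqref{w1}.

For $|i|\le L$ we have
$\omega_t(i)/\omega_t(L)\le((1+L^2)/(1+|i|^2))^{\gamma/2}$, because $R\ge1$
and $\sigma\le\gamma/2$. As $\gamma>d$, this implies
\begin{equation}\label{w4}
\sum_{|i|\le L}\omega_t(i)\preceq(1+L)^\gamma\,\omega_t(L).
\end{equation}
Since $\lambda_k=\lambda_{-k}$, we may replace $h_k$ by
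$e^{\mathrm ik\cdot x}$ in Hilbert--Schmidt sums. Thus \eqref{w2} follows
from $\sum_k\lambda_k\omega_t(j+k)\preceq\omega_t(j)$. This bound is clear
for the terms with $|j+k|\ge|j|/2$. For the remaining terms
$\lambda_k\preceq(1+|j|)^{-\gamma}$, and \eqref{w4} applies.

For $u\le t$ we have $s(u)\le2s(t)+2(t-u)$, and therefore
\[
\omega_t(j)\,e^{-2(t-u)|j|^2}\preceq\omega_u(j)\,e^{-(t-u)|j|^2}.
\]
We use Burkholder's inequality for the Hilbert norm $\|\cdot\|_{(t)}$. The
term with $F$ is covered by \eqref{w2}. For the term with $G$ the squared
Hilbert--Schmidt norm of the integrand is, up to a constant, at most
\[
\sum_j\omega_u(j)\,e^{-(t-u)|j|^2}\sum_{|k|>K/2}\lambda_k\,|\hat G(j-k)|^2,
\qquad K=K(u).
\]
Since $\sum_{|k|>K/2}\lambda_k\preceq K^{2-2r}$, the indices $|j|\ge K/4$
contribute
\[
\preceq\omega_u(K)\,K^{2-2r}e^{-(t-u)K^2/16}\,\|G\|^2.
\]
For $|j|<K/4$ the inner sum is $\preceq K^{-\gamma-2\varrho}|G|_\varrho^2$
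by \eqref{jack}. By \eqref{w4} these indices contribute
$\preceq\omega_u(K)K^{-2\varrho}|G|_\varrho^2$. The total is
\[
\preceq\eta^2\,|G|_\varrho^2\,\bigl(1+K^2e^{-(t-u)K^2/16}\bigr).
\]
The last factor has a bounded integral over each of the $2J+1$ sets
$B_i\cap[0,t]$, which proves \eqref{w3}.
\end{proof}

The parameter $\Lambda$ makes Gronwall's lemma applicable, although the
H\"older norms of the coefficients are unbounded random variables. Suppose
that $|G|_\varrho$ and $\|F\|$ have bounded moments of all orders, and that
$\PP(|G|_0>C)\preceq N^{-c}$ for some constant $C$ and every $c$. Then
\begin{equation}\label{gron}
\mom{\|GF\|_{(t)}}\preceq\mom{\|F\|_{(t)}}+\eta .
\end{equation}
Indeed, on the event $\{|G|_0\le C,\ |G|_\varrho\le\Lambda^\varrho\}$ we use
\eqref{w1}. Its complement has probability $\preceq N^{-c}$ for every $c$.
There we use H\"older's inequality and $\eta\succeq N^{-2r}$.

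\begin{lemma}\label{trunc}
For all $q$ we have $\mom{\|[X](t)\|_{(t)}}\preceq\eta\,(\ln N)^{1/2}$.
\end{lemma}

\begin{proof}
Let $G$ be the mean of $g'$ over the segment from $X^\flat$ to $X$. Then
\[
[X](t)=\int_0^tS(t-u)\bigl(G\,[X]\,dW+g(X^\flat)\,d[W]\bigr).
\]
By Lemma~\ref{reg} we may apply \eqref{w3} and \eqref{gron}. Gronwall's
lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p1}]
The proof of Lemma~\ref{trunc} uses only the bounds in $C^\varrho$ and the
fact that $d[W]$ has modes $|k|>K/2$. It therefore applies, with $\ell=J$,
to the solution $X$ of \eqref{eq} and $X^\flat=X^J$. For $\sigma=0$ we have
$\|\cdot\|_{(t)}=\|\cdot\|$, and the second claim follows from \eqref{eta}
with $\varrho$ close to $r$.

Since $s(1)=N^{-2}$,
\begin{equation}\label{final}
\|f\|\preceq\|f\|_{(1)}+\|f_{>\Lambda N}\|.
\end{equation}
For $f=X(1)-X^J(1)$ the last term has root mean square
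$\preceq N^{-\varrho}\le N^{-\alpha'}$. Hence
$\|X(1)-X^J(1)\|_2\preceq N^{-\alpha'+\sigma\delta'}(\ln N)^{1/2}$.
Let $\varrho\to r$ and $\delta'\to0$. If $d=1$, take
$\sigma=\gamma/2=r-1/2$. If $d\ge2$, then $r\le\gamma/2$, and we let
$\sigma\to r$. In both cases $\alpha'\to\alpha$.
\end{proof}

\subsection{Properties of the time stepping scheme}

We write $F=\OO_*(a)$ if $F=\OO(a)$, $F^\flat=\OO(a)$, and
\[
\mom{\|[F](t)\|_{(t)}}\preceq N^\epsilon a\,\eta
\qquad\text{for all }\epsilon>0,\ q<\infty.
\]
Lemmas~\ref{reg} and~\ref{trunc} say that $X=\OO_*(1)$. We will show that
the time stepping error is $\OO_*(\kappa^p)$.

Let $\fl u$ be the last node not exceeding $u$. The quantities $K$, $\tau$,
$\mu$, and $\omega_u$ are constant on each block, and $\fl u$ lies in the
same block as $u$. From now on $\Pi$ denotes operators
$\int S(x)\,\pi(dx)$ with deterministic signed measures $\pi$ on
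$\left[0,\infty\right[$. They may depend on time, and their total variation
is uniformly bounded.

\begin{lemma}\label{rules}
Let $F=\OO_*(a)$ and $G=\OO_*(a')$ be adapted.
\begin{itemize}
\item[(i)] $FG=\OO_*(aa')$. If $a=1$ and $\varphi$ is admissible, then
$\varphi(F)=\OO_*(1)$.
\item[(ii)] $\Pi F=\OO_*(a)$, $\tau\Delta F=\OO_*(\kappa a)$, and
$\mu\tau=\OO_*(\kappa)$.
\item[(iii)] $\int_{\fl t}^tF\,dW=\OO_*(\kappa^{1/2}a)$.
\item[(iv)] $\int_0^tS(t-u)\,\Pi\,(K^{-2}\Delta)^m(F\,dW)=\OO_*(a)$ for
$m=0,1,2$.
\end{itemize}
\end{lemma}

\begin{proof}
The bounds in H\"older norms follow from \eqref{tame}, \eqref{zeta}, and
$\tau K^2\le\kappa$, together with \eqref{c3} for (iii) and \eqref{c2} for
(iv). It remains to bound the differences.

For (i) apply \eqref{w1} to $[FG]=[F]G+F^\flat[G]$ and to
$[\varphi(F)]=[F]\int_0^1\varphi'(F^\flat+x[F])\,dx$.

For (ii) the first claim is clear. For integers $b\ge2$
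\[
\|\Delta f\|_{(t)}\preceq(KN^\epsilon)^2\|f\|_{(t)}+(KN^\epsilon)^{2-b}|f|_b.
\]
For $f=[F]$ the last term has moments $\preceq aK^2N^{\epsilon(2-b)}$, which
is $\preceq aK^2\eta$ for large $b$. Moreover,
$\tau[\mu]\preceq\tau K^{2-2r}\preceq\kappa\eta$ by \eqref{eta}.

For (iii) write the difference as $\int[F]\,dW+\int F^\flat\,d[W]$, and use
Burkholder's inequality. The first integral is covered by \eqref{w2} and
$\tau\le\kappa$. For the second one, \eqref{w1} gives
\[
\tau\sum_{|k|>K/2}\lambda_k\|F^\flat h_k\|_{(t)}^2
\preceq\tau K^{2-2r}\omega_t(K)\,|F^\flat|_\varrho^2
\le\kappa\eta^2\,|F^\flat|_\varrho^2 .
\]

For (iv) split $(K^{-2}\Delta)^m$ at the frequency $KN^\epsilon$. The low
part has a symbol bounded by $N^{2m\epsilon}$, so \eqref{w3} applies. The
high part maps $F\zeta$ to a function whose norm in $H$ has moments
$\preceq aN^{\epsilon(2m-b)}$ for every integer $b\ge2m$, and likewise on
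the lower level. For large $b$ it contributes $\preceq a\eta$.
\end{proof}

Next we write the scheme as a stochastic integral. For a time $u$ put
\[
\vartheta=(u-\fl u)/\tau,\qquad w_u=W(u)-W(\fl u).
\]
For $p=1$ define
\[
T_u(y)=g(y)+g_2(y)\,w_u,\qquad
\Gamma_u(y)f=S(\vartheta\tau)\bigl(T_u(y)f\bigr).
\]
For $p=3/2$ define
\begin{align*}
T_u(y)&=g(y)+g_2(y)\,w_u+\tfrac12g_3(y)\,(w_u^2-\vartheta\mu\tau)\\
&\qquad+\vartheta\bigl(g(S(\tau)y)-g(y)+\mu\tau\,g_0(y)\bigr),\\
\Gamma_u(y)f&=S(\vartheta\tau)
\Bigl(T_u(y)f+\vartheta\,(1-S(\tau))\bigl(g(y)f\bigr)\Bigr).
\end{align*}
Let
\[
\Xb(t)=S(t)\xi+\int_0^tS(t-u)\,\Gamma_u(\Xb(\fl u))\,dW(u).
\]
By \eqref{hk}, at each point of $\T$ the noise has quadratic variation
$\mu\,du$. Over a step we thus have
\[
\int w_u\,dW=\tfrac12(w^2-\mu\tau),\qquad
\int(w_u^2-\vartheta\mu\tau)\,dW=\tfrac13(w^3-3\mu\tau w),
\]
and $\int\vartheta\,dW=v$. At the nodes, $\Xb$ therefore obeys the
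recursion \eqref{step1}, \eqref{step2} without interpolation.

\begin{lemma}\label{defect}
We have $X(t)-X(\fl t)=\OO_*(\kappa^{1/2})$ and
\[
\rho(t):=\int_0^tS(t-u)\bigl(g(X(u))-\Gamma_u(X(\fl u))\bigr)\,dW(u)
=\OO_*(\kappa^p).
\]
\end{lemma}

\begin{proof}
Since $X$ is smooth in space, It\^o's formula holds at each point of $\T$:
\[
d\varphi(X)=\bigl(\varphi'(X)\Delta X+\tfrac12\mu\,(g^2\varphi'')(X)\bigr)du
+(g\varphi')(X)\,dW .
\]
Let $y=X(\fl u)$. By Lemma~\ref{rules}, for admissible $\varphi$ the drift
integrated from $\fl u$ to $u$ is $\OO_*(\kappa)$. Hence
$\varphi(X(u))-\varphi(y)=\OO_*(\kappa^{1/2})$, which includes the first
claim. Inserting this into the stochastic integral gives
\begin{align*}
g(X(u))&=g(y)+g_2(y)\,w_u+\OO_*(\kappa),\\
g_2(X(u))&=g_2(y)+g_3(y)\,w_u+\OO_*(\kappa).
\end{align*}
Insert the second line into It\^o's formula for $g$, and freeze the drift
at $y$. We obtain
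\begin{multline*}
g(X(u))=g(y)+g_2(y)\,w_u+\tfrac12g_3(y)\,(w_u^2-\vartheta\mu\tau)\\
+\vartheta\bigl(g'(y)\,\tau\Delta y+\mu\tau\,g_0(y)\bigr)
+\OO_*(\kappa^{3/2}).
\end{multline*}
By Taylor's formula $g(S(\tau)y)-g(y)=g'(y)\,\tau\Delta y+\OO_*(\kappa^2)$.
For both values of $p$ we conclude that
\[
G-T_u(y)=\OO_*(\kappa^p),\qquad\text{where } G=g(X(u)).
\]

The operator $G-\Gamma_u(y)$ maps $f$ to the sum of
$S(\vartheta\tau)((G-T_u(y))f)$ and a remainder. For $p=1$ the remainder is
$(1-S(\vartheta\tau))(Gf)$. For $p=3/2$ it is
\[
(1-S(\vartheta\tau))\bigl((G-g(y))f\bigr)
+\bigl(1-S(\vartheta\tau)-\vartheta S(\vartheta\tau)(1-S(\tau))\bigr)
\bigl(g(y)f\bigr).
\]
By Taylor's formula for $S$, the first operator in this display has the
form $\Pi\,\tau\Delta$, and the second has the form $\Pi\,(\tau\Delta)^2$.
Every term is therefore of the form $\Pi\,(K^{-2}\Delta)^m(Ff)$ with
$F=\OO_*(\kappa^p)$, and Lemma~\ref{rules}(iv) applies.
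\end{proof}

\begin{lemma}\label{stab}
We have $\Xb=\OO(1)$, $\Xb^\flat=\OO(1)$, and $D:=X-\Xb=\OO_*(\kappa^p)$.
\end{lemma}

\begin{proof}
The operator $\Gamma_u(y)$ is a sum of a fixed number of terms
\[
f\mapsto\Pi\bigl(P\,\varphi(\Pi^\circ y)\,f\bigr),
\]
where $\varphi$ is admissible, $\Pi^\circ\in\{1,S(\tau)\}$, and
$P\in\{1,\,w_u,\,w_u^2-\vartheta\mu\tau,\,\mu\tau\}$. Each $P$ is
independent of $\FF_{\fl u}$, and $P=\OO_*(1)$. By \eqref{c3} with $\theta$
close to one, $|w_u|_0$ has moments $\preceq\tau^{1/2}\le N^{-1/(d+2)}$.
Hence $\PP(|P|_0>C)\preceq N^{-c}$ for some constant $C$ and every $c$. The
same holds for $P^\flat$.

By independence,
$\|\Gamma_u(\Xb(\fl u))\zeta(u)\|_q\preceq1+\|\Xb(\fl u)\|_q$. So the proof
of Lemma~\ref{reg} gives $\Xb=\OO(1)$. Next,
\begin{equation}\label{Deq}
D(t)=\rho(t)+\sum\int_0^tS(t-u)\,\Pi\bigl(P\,\Theta\,dW\bigr),
\end{equation}
where
\[
\Theta=\varphi(y)-\varphi(y-z),\qquad y=\Pi^\circ X(\fl u),\qquad
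z=\Pi^\circ D(\fl u).
\]
We have $\Theta=Gz$, where $G$ is a mean of $\varphi'$ and hence is bounded
and $\OO(1)$. By independence, \eqref{c1}, Lemma~\ref{defect}, and
Gronwall's lemma, $\|D(t)\|_q\preceq\kappa^p$. The induction from
Lemma~\ref{reg}, applied to the integrands $PGz\,\zeta$, then gives
$D=\OO(\kappa^p)$. The same arguments apply to $\Xb^\flat$ and $D^\flat$.

It remains to bound $[D]$. Adding and subtracting $\varphi(y^\flat-z)$
shows that
\[
[\Theta]=G_1\,[z]+G_2\,z\,[y].
\]
Here $G_1$ is a mean of $\varphi'$ and $G_2$ is a mean of $\varphi''$, so
both are bounded and $\OO(1)$. Thus
\[
[P\Theta]=P^\flat G_1\,[z]+P^\flat G_2\,z\,[y]+[P]\,\Theta .
\]
Apply \eqref{gron} to the first term and \eqref{w1} to the other two. Since
$z$ and $\Theta$ are $\OO(\kappa^p)$, and since \eqref{gron} may be used
with $F=\kappa^{-p}[z]$, we get
\[
\mom{\|[P\Theta]\|_{(u)}}\preceq\mom{\|[D](\fl u)\|_{(u)}}
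+N^\epsilon\kappa^p\eta .
\]
In \eqref{Deq} the difference of $P\Theta\,dW$ between the two levels is
$[P\Theta]\,dW+(P\Theta)^\flat d[W]$, and $(P\Theta)^\flat=\OO(\kappa^p)$.
By \eqref{w3} and Lemma~\ref{defect}, the bounded function
$f(t)=\sup_{u\le t}\mom{\|[D](u)\|_{(u)}}^2$ satisfies
\[
f(t)\preceq(N^\epsilon\kappa^p\eta)^2+\int_0^tf(u)\,du .
\]
Gronwall's lemma completes the proof.
\end{proof}

\begin{lemma}\label{interp}
For every $c>0$ and every node $t$
\[
\|\Xh^{\ell,\ell}(t)-\Xb(t)\|_2\preceq N^{-c}.
\]
If $\ell\ge1$, the same bound holds for $\Xh^{\ell,\ell-1}-\Xb^\flat$.
\end{lemma}

\begin{proof}
The norm $\|\II f\|$ is the root mean square of $f$ over the spatial grid,
and $\|f-\II f\|\preceq M^{-b}|f|_b$ for integers $b>d/2$. By the choice of
$M$,
\begin{equation}\label{alias}
\|F-\II F\|_2\preceq N^{-c}\quad\text{for every $c$, if } F=\OO(1).
\end{equation}
Without interpolation a step maps $y$ to
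$S(\tau)y+\sum\Pi(\varphi(\Pi^\circ y)\,I)$. Each factor $I$ is a centered
random field that is independent of the past, with $I=\OO(1)$ and
$\sup_xE\,I(x)^2\preceq\tau$. The fully discrete step has $\Pi\,\II$ in
place of $\Pi$.

Let $y$ and $\hat y$ be the values of the two schemes at a node, and let
$y_+$ and $\hat y_+$ be their values at the next one. By orthogonality, the
Lipschitz continuity of $\varphi$, and \eqref{alias},
\[
\|\hat y_+-y_+\|_2^2\le\|\hat y-y\|_2^2
+C\tau\sum\|\II\,\Pi^\circ(\hat y-y)\|_2^2+CN^{-c}.
\]
Since $M$ is non-decreasing in time, $\II\,\Pi^\circ\hat y=\Pi^\circ\hat y$.
Using \eqref{alias} for $\Pi^\circ y$, we bound the right-hand side by
$(1+C\tau)\|\hat y-y\|_2^2+CN^{-c}$. There are $\preceq N\ln N$ steps, and
$c$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p2}]
By Lemma~\ref{interp} we may ignore the interpolation. For $\ell\ge1$ we
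then have $E_\ell(1)=[D](1)$ and $E_\ell(t)=[X(t)-\Xb(\fl t)]$. For $\ell=0$
the brackets are omitted, and the bounds of type $\OO$ suffice.

By Lemmas~\ref{defect} and~\ref{stab},
$X(t)-\Xb(\fl t)=\OO_*(\kappa^{1/2})$. With $\sigma=0$ and $\varrho$ close
to $r$, \eqref{eta} gives the second claim. For the first claim apply
\eqref{final} to $[D](1)$. Since $K\le N$, the high frequency part is
smaller than every power of $N^{-1}$ by \eqref{jack}. Lemma~\ref{stab} gives
\[
\|[D](1)\|_2\preceq N^{\epsilon+\sigma\delta'}\,\kappa^p\,2^{-\ell\alpha'}.
\]
Choose $\varrho$, $\sigma$, and $\delta'$ as in the proof of
Proposition~\ref{p1}.
\end{proof}

\subsection{Lower bounds}\label{s63}

Here $X$ is again the solution of \eqref{eq}, and $\mu=\sum_k\lambda_k$. The
letters $K$ and $\tau$ are free for new use. By Lemma~\ref{reg} and
interpolation, $t\mapsto X(t)$ is continuous in $L_q(\Omega;C^1(\T))$ for
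every $q$.

Let $\Xi$ be an adapted field that is continuous in time with respect to
$\|\cdot\|_2$ and satisfies $\|\Xi(1)\|_2>0$. Then there are $t_0<1$, a basis
function $\phi=h_{k_0}$, and an $\FF_{t_0}$-measurable random variable
$\chi$ with $|\chi|\le1$ such that
\begin{equation}\label{chi}
\inf_{t\in[t_0,1]}E\bigl(\chi\,\scp{\Xi(t)}{\phi}\bigr)>0.
\end{equation}
To see this, choose $\phi$ with $E|\scp{\Xi(1)}{\phi}|>0$, take $t_0$ close
to one, and let $\chi$ be the sign of $\scp{\Xi(t_0)}{\phi}$. By \eqref{nd}
this applies to $\Xi=g(X)$ and to $\Xi=g_2(X)$.

Let $\HH=L_2([t_0,1];H)$, and let $\DD$ be the Malliavin derivative with
respect to the isonormal process
$f\mapsto\sum_k\int_{t_0}^1\scp{f}{h_k}\,d\beta_k$ on $\HH$. Consider bounded
functions $z\in\HH$ with finitely many spatial modes, extended by zero to
$[0,1]$. Let $Y_z$ and $Z_{z,z'}$ be the first and second derivatives of $X$
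in the directions $Q^{-1/2}z$ and $Q^{-1/2}z'$. As usual for smooth
coefficients with bounded derivatives, cf.\ Nualart (2006, Ch.~2), they
exist and solve the differentiated equations
\begin{align}
dY_z&=\bigl(\Delta Y_z+g(X)z\bigr)dt+g'(X)Y_z\,dW,\label{Y}\\
dZ_{z,z'}&=\bigl(\Delta Z_{z,z'}+g'(X)(Y_zz'+Y_{z'}z)\bigr)dt\label{Z}\\
&\qquad+\bigl(g'(X)Z_{z,z'}+g''(X)Y_zY_{z'}\bigr)dW,\notag
\end{align}
with value zero up to time $t_0$. Note that stochastic integrals over
$[t_0,1]$ are orthogonal to $\chi$. Furthermore, if
\[
Z(t)=Z_0(t)+\int_0^tS(t-u)\bigl((g'(X)Z+F)\,dW\bigr),
\]
then \eqref{c1} and Gronwall's lemma give
\begin{equation}\label{lin}
\sup_t\|Z(t)\|_q\preceq\sup_t\|Z_0(t)\|_q+\sup_t\|F(t)\|_q .
\end{equation}
This holds for fields with values in any Euclidean space, with a constant
that does not depend on its dimension.

Given $z_1,\dots,z_n$, let $U:\R^n\to\HH$ map the $i$th unit vector to
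$Q^{-1/2}z_i$. We fix an algorithm with $E\nu\le N$ and consider three
choices of a random $n\times n$ matrix $A$, an error $e$, and a number $b$.
\begin{itemize}
\item[(a)] $A=V^*(\DD F)U$ and $b=\|U\|\,\|V\|$. Here either $F=X(1)\in H$
and $e=\efin(\Xh)$, or $F=X\in L_2([0,1];H)$ and $e=\eint(\Xh)$. The linear
map $V$ sends $\R^n$ into the respective space.
\item[(b)] $A=(\scp{Z_{z_i,z_j}(1)}{\phi})_{i,j}$, $b=\|U\|^2$, and
$e=\efin(\Xh)$.
\item[(c)] $A=\operatorname{diag}(\scp{Y_{z_i}(1)}{\phi})$, $b=\|U\|$, and
$e=\efin(\Xh)$. Here the algorithm uses point evaluations, and
$z_i=\psi_ih_k$ for a fixed $k$. The functions $\psi_i$ of time have
$L_2$-norm one and integral zero, and they are supported in disjoint open
intervals.
\end{itemize}

\begin{lemma}\label{rank}
In each of these cases, suppose that
\[
E(\chi\tr A)\ge c_1na,\qquad E\|A\|_{\HS}^2\le c_2na^2,\qquad
n\ge8c_2N/c_1^2
\]
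for some $a,c_1,c_2>0$. Then $e\ge c_1a\,n^{1/2}/(3b)$.
\end{lemma}

\begin{proof}
Let $\GG$ be generated by $\FF_{t_0}$ and the measurements. For a Gaussian
measure, the conditional law given adaptively chosen linear functionals is
the same as if these functionals had been fixed in advance, see Traub,
Wasilkowski, Wo\'zniakowski (1988, Ch.~6). Hence there is a
$\GG$-measurable orthogonal projection $\mathcal P$ on $\HH$, with kernel of
dimension at most $\nu$, such that given $\GG$ the noise is isonormal on
the range of $\mathcal P$. Bessel's inequality for the first two Wiener
chaoses and Gaussian integration by parts yield
\[
E\|F-E(F\,|\,\GG)\|^2\ge E\|E(\DD F\,|\,\GG)\,\mathcal P\|_{\HS}^2
+\tfrac12\,E\|\mathcal P\,E(\DD^2F\,|\,\GG)\,\mathcal P\|_{\HS}^2 .
\]
This holds for smooth cylindrical $F$, and by density for the functionals
in (a) and for $F=\scp{X(1)}{\phi}$. The left-hand side is at most $e^2$.

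Put $\bar A=E(A\,|\,\GG)$. It follows that
$2b^2e^2\ge E\|\bar A-B\|_{\HS}^2$ for a random matrix $B$ of rank at most
$2\nu$. In the cases (a) and (b), compose with $U$ and $V^*$, or with $U$
and $U^*$. In the case (c), the orthogonal directions $Q^{-1/2}z_i$ belong
to the range of $\mathcal P$, except for at most $\nu$ indices whose
interval contains a node.

Let $\mathcal R$ be the orthogonal projection onto the range of $B$. Then
\[
n^{1/2}\|\bar A-B\|_{\HS}\ge|\tr((1-\mathcal R)\bar A)|
\ge\chi\tr\bar A-(2\nu)^{1/2}\|\bar A\|_{\HS}.
\]
The right-hand side has expectation at least
$c_1na-(2Nc_2n)^{1/2}a\ge c_1na/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
We apply Lemma~\ref{rank} five times. Each time $c_1$ and $c_2$ do not
depend on $n$ once $n$ is large, so we may take $n\asymp N$. By
\emph{cells} we mean the intervals of an equidistant partition of
$[t_0,1]$.

\medskip\noindent
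\emph{Step 1: $\efin\succeq N^{-r/d}$.}
Take $\Xi=g(X)$ in \eqref{chi}, and use (a). For $|k|\le K$ let
\[
z_k=K^2\,1_{[1-K^{-2},1]}\,\phi\,h_k,
\]
and let $V$ have the columns $h_k$. Then $n\asymp K^d$ and
$b\preceq K^{1+\gamma/2}$. By \eqref{lin}, $\|Y_{z_k}(1)\|_2\preceq1$, so that
$E\|A\|_{\HS}^2\preceq n$. Moreover,
\[
E(\chi A_{kk})=K^2\int_{1-K^{-2}}^1e^{-(1-t)|k|^2}
E\bigl(\chi\scp{g(X(t))h_k^2}{\phi}\bigr)\,dt .
\]
Adding the terms for $k$ and $-k$ and using \eqref{hk} and \eqref{chi}, we
find $E(\chi\tr A)\succeq n$. Thus $a=1$, and
$e\succeq K^{d/2-1-\gamma/2}=K^{-r}$.

\medskip\noindent
\emph{Step 2: $\eint\succeq N^{-\alpha^*}$.}
Keep $\Xi=g(X)$, and use (a). Take $m\ge K^2$ cells. Let $\psi_i$ be the
copy of a fixed smooth bump function that is rescaled to the $i$th cell and
normalized in $L_2$. We index by the functions $y=\psi_ih_k$ with
$|k|\le K$. Put $z_y=\phi y$, and let $V$ have the orthogonal columns
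$-(\partial_t+\Delta)y$. Then $n\asymp mK^d$ and $b\preceq mK^{\gamma/2}$.
By \eqref{Y},
\[
A_{yy'}=\int\scp{g(X)\phi y'}{y}\,dt+\int\scp{g'(X)Y_{\phi y'}\,dW}{y}.
\]
As in Step~1, $E(\chi\tr A)\succeq n$. By \eqref{lin},
$\|Y_{\phi y'}(t)\|_2^2\preceq1/m$. Together with Bessel's inequality and
$\sum_i\psi_i^2\preceq m$, this gives $\sum_yEA_{yy'}^2\preceq1$. Thus $a=1$,
and $e\succeq m^{-1/2}K^{(d-\gamma)/2}$. The choices $K=1$ and $m=K^2$ give
the bounds $N^{-1/2}$ and $N^{-r/(d+2)}$, respectively.

\medskip\noindent
\emph{Step 3: $\efin\succeq N^{-(2\gamma+1)/6}$ for $d=1$.}
Take $\Xi=g_2(X)$, and use (b). Let $K\in\N$, and take $K^2$ cells $C_i$, of
length $\tau\asymp K^{-2}$ and with left endpoints $u_i$. We use the
orthonormal functions
\[
z=\tau^{-1/2}\,1_{C_i}\,h_k,\qquad K<|k|\le2K.
\]
Then $n=2K^3$ and $b\preceq K^\gamma$. We claim that $a=K^{-2}$ is suitable.

Let $\mathfrak p_t$ be the heat kernel, so that
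\[
\int_0^1\|\mathfrak p_t\|^2dt\preceq1,\qquad
\int_0^1\|(\mathfrak p_t)_{>K/2}\|^2dt\preceq1/K.
\]
Approximating a function $G$ uniformly with frequencies at most $K/2$, we
obtain
\[
\|(\mathfrak p_t(x-\cdot)\,G)_{>K}\|\preceq
\bigl(\|(\mathfrak p_t)_{>K/2}\|+K^{-1}\|\mathfrak p_t\|\bigr)\,|G|_1 .
\]
Apply \eqref{lin} to the vector $\mathbf Y=(Y_z)_z$. By Bessel's inequality
its inhomogeneous term satisfies
\[
|Z_0(t,x)|^2\le\int_0^t
\|(\mathfrak p_{t-u}(x-\cdot)\,g(X(u)))_{>K}\|^2\,du .
\]
Hence $\|\mathbf Y(t)\|_4^2\preceq1/K$. Next apply \eqref{lin} to the matrix
$(Z_{z,z'})_{z,z'}$. By \eqref{Z} and Bessel's inequality we now have
$|F|\preceq|\mathbf Y|^2$ and
\[
|Z_0(t,x)|^2\preceq\int_0^t\!\int_\T
\mathfrak p_{t-u}(x-x')^2\,|\mathbf Y(u,x')|^2\,dx'\,du .
\]
Therefore $E\|A\|_{\HS}^2\preceq1/K\asymp na^2$.

For the trace, \eqref{Z} gives
\[
E(\chi A_{zz})=2\int_{C_i}e^{-(1-t)k_0^2}\,
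E\bigl(\chi\scp{g'(X(t))Y_z(t)z(t)}{\phi}\bigr)\,dt .
\]
On $C_i$ the stochastic integral in \eqref{Y} has norm $\preceq\tau$.
Furthermore, $|S(u)(Gh_k)-GS(u)h_k|_0\preceq u^{1/2}|G|_1$. For $t\in C_i$
we conclude that
\[
Y_z(t)=\tau^{-1/2}\int_{u_i}^te^{-k^2(t-u)}\,du\cdot g(X(t))\,h_k
+o(\tau^{1/2})
\]
with respect to $\|\cdot\|_2$, uniformly in $t$, $i$, and $k$. Insert this
and add the terms for $k$ and $-k$. Since $k^2\tau\le4$, \eqref{chi} yields
$E(\chi\tr A)\succeq n\tau$ for large $K$. Thus
$e\succeq K^{-2+3/2-\gamma}\asymp N^{-(2\gamma+1)/6}$.

\medskip\noindent
\emph{Step 4: $\efin\succeq N^{-1}$ for point evaluations.}
For $h=h_k$ put
\[
\Xi_1=2g'(X)\nabla X\cdot\nabla h+g(X)\Delta h
+\bigl(g''(X)|\nabla X|^2-\mu g_0(X)\bigr)h .
\]
By \eqref{hk}, $|k|^{-2}\,\Xi_1(1)\,h_k$ tends weakly to $-g(X(1))$ in
$L_2(\Omega\times\T)$ as $|k|\to\infty$. Fix $k$ with $\Xi_1(1)\ne0$, and
take $\Xi=\Xi_1$.

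Take $n$ cells. Let $\Psi_i\ge0$ be a rescaled copy of a fixed smooth bump
function in the interior of the $i$th cell, such that $\psi_i=\Psi_i'$ has
$L_2$-norm one. Then
\[
\sup\Psi_i\asymp\int|\psi_i|\asymp n^{-1/2},\qquad
\int\Psi_i\asymp n^{-3/2},\qquad \int\Psi_i^2\asymp n^{-2}.
\]
Put $z_i=\psi_ih$ and $\Yt_i=Y_{z_i}-\Psi_i\,g(X)h$. Apply It\^o's formula to
a spatial mollification of $X$ and pass to the limit in $C^1$. In the sense
of distributions this gives
\[
dg(X)=\bigl(\Delta(g(X))-g''(X)|\nabla X|^2+\mu g_0(X)\bigr)dt+g_2(X)\,dW .
\]
Together with \eqref{Y} we obtain
\begin{equation}\label{Yt}
d\Yt_i=\bigl(\Delta\Yt_i+\Psi_i\,\Xi_1\bigr)dt+g'(X)\Yt_i\,dW .
\end{equation}
Thus $\|\Yt_i(t)\|_q\preceq n^{-3/2}$ by \eqref{lin}, while
$E(\chi\scp{\Yt_i(1)}{\phi})\succeq n^{-3/2}$ by \eqref{chi}. Since
$\Yt_i(1)=Y_{z_i}(1)$, case (c) applies with $a=n^{-3/2}$ and $b\asymp1$.
Hence $e\succeq1/n$.

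\medskip\noindent
\emph{Step 5: $\efin\succeq N^{-3/2}$.}
Let $\Xi_1'y$ be the derivative of $\Xi_1$ with respect to $X$ in the
direction $y$. It is linear in $y$ and $\nabla y$, with coefficients whose
supremum norms have all moments. Put
\[
\Xi_2=\Xi_1'\bigl(g(X)h\bigr)-g'(X)\,h\,\Xi_1 .
\]
The terms that contain $h\Delta h$ cancel. What remains is
$2g_2(X)|\nabla h|^2$ plus terms of order at most $|k|$. So
$|k|^{-2}\,\Xi_2(1)$ tends weakly to $2g_2(X(1))$. Fix $k$ with
$\Xi_2(1)\ne0$, take $\Xi=\Xi_2$, and use (b) with $z_i$ as in Step~4.

We first show that
\begin{equation}\label{Yt1}
\mom{|\Yt_j(t)|_1}\preceq1/n.
\end{equation}
The drift part of \eqref{Yt} obeys this bound because
$|S(u)f|_1\preceq u^{-1/2}|f|_0$. By \eqref{c2} the stochastic part obeys it
in $C^{1/2}$. A second application of \eqref{c2}, with a H\"older exponent in
$\left]0,\min(1/2,r-1)\right[$, gives the bound in $C^1$.

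The matrix $A$ is symmetric, so let $j\le i$. We have
$A_{ij}=\scp{Z(1)}{\phi}$, where $Z$ is the derivative of $\Yt_i$ in the
direction $Q^{-1/2}z_j$. By \eqref{Yt},
\begin{multline*}
dZ=\bigl(\Delta Z+\Psi_i\,\Xi_1'Y_{z_j}+g'(X)\Yt_i\,z_j\bigr)dt\\
+\bigl(g'(X)Z+g''(X)Y_{z_j}\Yt_i\bigr)dW .
\end{multline*}
Suppose that $j<i$. Then $\Yt_iz_j=0$, and $Y_{z_j}=\Yt_j$ from the $i$th
cell on. So \eqref{lin} and \eqref{Yt1} give
$\|A_{ij}\|_2\preceq n^{-5/2}$. For $j=i$ they give
$\|A_{ii}\|_2\preceq n^{-2}$. Hence $E\|A\|_{\HS}^2\preceq n\cdot n^{-4}$.

Let $u_i$ be the left endpoint of the $i$th cell. On this cell, uniformly in
$i$ and with respect to $\|\cdot\|_2$,
\begin{align*}
\Xi_1'Y_{z_i}&=\Psi_i\,\Xi_1'(g(X)h)+O(1/n),\\
\Yt_i(t)&=\Xi_1(u_i)\int_{u_i}^t\Psi_i\,du+o(n^{-3/2}).
\end{align*}
Integration by parts gives
$\int\psi_i(t)\int_{u_i}^t\Psi_i\,du\,dt=-\int\Psi_i^2$. By continuity in
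time we arrive at
\[
E(\chi A_{ii})=e^{-(1-u_i)|k_0|^2}\,E\bigl(\chi\scp{\Xi_2(u_i)}{\phi}\bigr)
\int\Psi_i^2+o(n^{-2}).
\]
For large $n$ this is $\succeq n^{-2}$. Thus $a=n^{-2}$ and $b\asymp1$, so
that $e\succeq n^{-3/2}$.

\medskip
Steps 1 and 3 give $\efin\succeq N^{-\alpha}$ in every dimension. Together
with Steps 2, 4, and 5 this proves the theorem.
\end{proof}

It remains to justify Remark~\ref{uni}. The directions in Step~1 have a
common time profile. If only $n_1$ modes are observed, then
$(1-\mathcal P)U$ therefore has rank at most $n_1$. In Step~4 at most $n_2$
cells contain a node. So the proof of Lemma~\ref{rank} applies with $n_1$
and with $n_2$, respectively, in place of $\nu$ and $N$.

\section*{References}

{\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{\medskipamount}

Anzeletti, L., Gerencs\'er, M., and Kremp, H. (2026),
Overcoming the spatial order barrier for nonlinear SPDEs with additive
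space-time white noise, arXiv:2608.28727.

Becker, S., Jentzen, A., and Kloeden, P. E. (2016),
An exponential Wagner--Platen type scheme for SPDEs,
SIAM J.\ Numer.\ Anal.\ {\bf 54}, 2389--2426.

Da Prato, G., and Zabczyk, J. (1992),
Stochastic Equations in Infinite Dimensions,
Cambridge Univ.\ Press, Cambridge.

Davie, A. M., and Gaines, J. G. (2001),
Convergence of numerical schemes for the solution of parabolic stochastic
partial differential equations, Math.\ Comp.\ {\bf 70}, 121--134.

Djurdjevac, A., Gerencs\'er, M., and Kremp, H. (2024),
Higher order approximation of nonlinear SPDEs with additive space-time
white noise, arXiv:2406.03058.

Griebel, M., Schneider, M., and Zenger, C. (1992),
A combination technique for the solution of sparse grid problems,
in: Iterative Methods in Linear Algebra, North-Holland, Amsterdam, 263--281.

Haji-Ali, A.-L., Hoel, H., and Petersson, A. (2025),
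The multi-index Monte Carlo method for semilinear stochastic partial
differential equations, arXiv:2502.00393.

von Hallern, C., Mi\ss feldt, R., and R\"o\ss ler, A. (2024),
An exponential stochastic Runge--Kutta type method of order up to 1.5 for
SPDEs of Nemytskii-type, arXiv:2412.08299.

H\"ormander, L. (1976),
The boundary problems of physical geodesy,
Arch.\ Rational Mech.\ Anal.\ {\bf 62}, 1--52.

Jentzen, A., and R\"ockner, M. (2015),
A Milstein scheme for SPDEs, Found.\ Comput.\ Math.\ {\bf 15}, 313--362.

Leonhard, C., and R\"o\ss ler, A. (2018),
Enhancing the order of the Milstein scheme for stochastic partial
differential equations with commutative noise,
SIAM J.\ Numer.\ Anal.\ {\bf 56}, 2585--2622.

M\"uller-Gronbach, T. (2004),
Optimal pointwise approximation of SDEs based on Brownian motion at
discrete points, Ann.\ Appl.\ Prob.\ {\bf 14}, 1605--1642.

M\"uller-Gronbach, T., and Ritter, K. (2007a),
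Lower bounds and nonuniform time discretization for approximation of
stochastic heat equations, Found.\ Comput.\ Math.\ {\bf 7}, 135--181.

M\"uller-Gronbach, T., and Ritter, K. (2007b),
An implicit Euler scheme with non-uniform time discretization for heat
equations with multiplicative noise, BIT {\bf 47}, 393--418.

M\"uller-Gronbach, T., Ritter, K., and Wagner, T. (2008),
Optimal pointwise approximation of infinite-dimensional Ornstein--Uhlenbeck
processes, Stoch.\ Dyn.\ {\bf 8}, 519--541.

Nualart, D. (2006),
The Malliavin Calculus and Related Topics, 2nd ed., Springer, Berlin.

Reisinger, C., and Wang, Z. (2018),
Analysis of multi-index Monte Carlo estimators for a Zakai SPDE,
J.\ Comput.\ Math.\ {\bf 36}, 202--236.

Traub, J. F., Wasilkowski, G. W., and Wo\'zniakowski, H. (1988),
Information-Based Complexity, Academic Press, New York.

}

\end{document}
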